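\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\n}{\mathbf n}
\newcommand{\vp}{\varphi}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[The lacunary Carleson operator near $L^1$]
{The lacunary Carleson operator near $L^1$:\\
a short disproof of Konyagin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Lie proved that the lacunary Carleson operator does not map
$L\log\log L$ into $L^{1,\infty}$, and that the loss of a factor
$\log\log\log\log L$ is unavoidable. We give a short, self-contained proof
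of this theorem, valid for every increasing sequence of frequencies. It
uses one partition of an interval, the Riemann--Lebesgue lemma and a second
moment estimate, and no time-frequency analysis. Combined with the
previously known upper bound, the same construction gives Lie's
classification of Lorentz and rearrangement invariant spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The Fourier series of an integrable function may diverge almost everywhere
(Kolmogorov \cite{Kol}), while that of a function in $L^p$, $p>1$,
converges almost everywhere (Carleson \cite{Car}, Hunt \cite{Hunt}).
Between these results, Antonov \cite{An} obtained convergence in
$L\log L\log\log\log L$, and a recent preprint \cite{OAI} announces it in
$L\log L$. For recent work on divergence, see Gabdullin \cite{Gab}. We are
concerned with the same question when only a lacunary subsequence of the
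partial sums is retained.

\subsection{The problem and its context}
Let $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$. Logarithms are to base $2$.
Given an increasing sequence $\{n_m\}$ of positive integers, put
\[
 \C f(x)=\sup_m\Big|\,\mathrm{p.v.}\!\int_\T
 e\big(n_m(x-y)\big)\cot\pi(x-y)\,f(y)\,dy\Big|.
\]
The sequence is \emph{lacunary} if $\liminf n_{m+1}/n_m>1$.

\begin{defn}
A rearrangement invariant (r.i.) space $X$ is a \emph{$\C_L$-space} if, for
each lacunary sequence, $\|\C f\|_{1,\infty}\lesssim\|f\|_X$ for all
$f\in X$. The constant may depend on $X$ and on the sequence.
\end{defn}

For a nondecreasing concave $\vp$ on $[0,1]$ with $\vp(0)=0$, the Lorentz
space $\Lambda_\vp$ has the norm
\[
 \|f\|_\vp=\int_0^\infty\vp\big(|\{|f|>\lambda\}|\big)\,d\lambda .
\]
The spaces $L\log\log L$ and $L\log\log L\log\log\log\log L$ correspond to
\[
 \mu(s)=s\log\log\tfrac4s
 \qquad\text{and}\qquad
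 \vp_0(s)=s\,\log\log\tfrac{17}s\,\log\log\log\log\tfrac{17}s ,
\]
both of which are comparable to nondecreasing concave functions.

Konyagin \cite{Ko05} found divergence along any prescribed sequence in
every Orlicz class $\phi(L)$ with $\phi(u)=o(u\log\log u)$. He conjectured
\cite{Ko06} that $L\log\log L$ is a $\C_L$-space. Following work of Do and
Lacey \cite{DL} on Walsh series, Lie \cite{Lie12} proved for lacunary
sequences that\footnote{The main theorem of \cite{Lie12} is phrased for
partial sums and proved there for the maximal modulated singular integral.}
\begin{equation}\label{upper}
 \|\C g\|_{1,\infty}\lesssim\|g\|_1\log\log\frac{4\|g\|_\infty}{\|g\|_1},
 \qquad g\in L^\infty(\T).
\end{equation}
Di Plinio \cite{DP} deduced that $\Lambda_{\vp_0}$ is a $\C_L$-space.
Finally, Lie \cite{Lie17} disproved the conjecture by showing that the
fourfold logarithm is needed.

\subsection{Main results}
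We reprove the two main theorems of \cite{Lie17}. The first statement
contains both Main Theorem~1 and Theorem~2 of that paper (we use the
numbering of its arXiv version).

\begin{mainthm}\label{MT1}
For every increasing sequence $\{n_m\}$ of positive integers, lacunary or
not, there are nonnegative functions $f_k\in L^\infty(\T)$, $k\ge1$, with
\[
 \|f_k\|_{\mu}\approx1,\qquad
 \|f_k\|_{\vp_0}\approx\log(k+1),\qquad
 \|\C f_k\|_{1,\infty}\gtrsim\|f_k\|_{\vp_0}.
\]
All the implied constants are absolute.
\end{mainthm}

\begin{cor}
$L\log\log L$ is not a $\C_L$-space.
\end{cor}

\begin{mainthm}\label{MT2}
\textup{1)} Let $\vp$ be nondecreasing and concave, with $\vp(0)=0$. Limits
below are taken as $s\to0^+$.
\begin{enumerate}
\item[i)] If $\liminf\vp/\vp_0>0$, then $\Lambda_\vp$ is a $\C_L$-space.
\item[ii)] If $\limsup\vp/\vp_0=0$, then $\Lambda_\vp$ is not a
$\C_L$-space.
\item[iii)] Among the $\vp$ with $\liminf\vp/\vp_0=0<\limsup\vp/\vp_0$,
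both possibilities occur.
\end{enumerate}
\textup{2)} Let $\vp$ be quasi-concave, and consider the conditions
\begin{enumerate}
\item[(A)] $\displaystyle\int_0^1\frac{\vp_0}{\vp}\,d\sigma<\infty$, where
$\displaystyle d\sigma(s)=\frac{ds}{s\log\frac4s\log\log\frac4s}$;
\item[(B)] every r.i.\ Banach space with fundamental function $\vp$ is a
$\C_L$-space.
\end{enumerate}
Then
\begin{enumerate}
\item[i)] \textup{(A)} implies \textup{(B)};
\item[ii)] \textup{(B)} implies $\liminf\vp_0/\vp=0$;
\item[iii)] if $\vp_0/\vp$ is increasing on some interval
$(0,\varepsilon)$, then \textup{(A)} and \textup{(B)} are equivalent.
\end{enumerate}
\end{mainthm}

All the negative assertions come from a single estimate. Set
\[
 s_0=1,\qquad s_j=2^{-2^{2^{j+3}}}\quad(j\ge1),
\]
and note that, for $j\ge1$,
\begin{equation}\label{sizes}
 \mu(s)\approx2^js,\qquad \vp_0(s)\approx2^js\log(j+1)
 \qquad(s_{j+1}\le s\le s_{j-1}).
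\end{equation}

\begin{prop}\label{key}
Let $\{n_m\}$ be an increasing sequence of positive integers, and let
$b_1\ge\dots\ge b_k>0$. There are disjoint sets $F_1,\dots,F_k\subset\T$
with $s_j/2\le|F_j|\le2s_j$ such that the function
\begin{equation}\label{f}
 f=\sum_{j=1}^kc_j\chi_{F_j},\qquad c_j=\frac{b_j}{2^js_j},
\end{equation}
satisfies
\[
 \Big|\Big\{\C f>\frac1{26}\sum_{j=1}^kb_j\log(j+1)\Big\}\Big|
 \ge\frac1{700}.
\]
\end{prop}

\subsection{The idea of the proof}
We partition $[0,\frac14)$ into finitely many intervals $J$, give each of
them its own frequency $n_J$, and test $\C f(x)$ at the frequency $n_J$
when $x\in J$. If these frequencies are far enough apart, the phases
$n_Jy$ behave like independent uniform variables. Near any point $y$ we
may therefore prescribe the sign of $\cos2\pi n_Jy$ for each $J$ in a list
of our choice, at the price of halving the measure of the set once per
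entry. In the limit, a listed frequency sees the positive kernel
$|\cot\pi(x-y)|$, and an unlisted one sees nothing.

What remains is a problem about a positive kernel. We choose the partition
and the lists so that the $j$-th term of \eqref{f} contributes about
$b_jW_j$, where the $W_j$ are independent and $W_j=2^l$ with probability
$2^{-l}$ for $1\le l\le\lceil\log(j+1)\rceil$. Each $W_j$ has weak $L^1$
norm about $1$ and mean about $\log(j+1)$. Their sum is comparable to its
mean on a set of substantial measure, and this produces the extra
logarithm.

\subsection{Relation to earlier work}
Aligning signs so as to produce a harmonic sum goes back to Kolmogorov
\cite{Kol}; see also \cite{St,Kor,Ko05} and the account in \cite{Gab}.
Several features of our construction are taken from Lie \cite{Lie17}: the
form of $f$, the description of $F_j$ by sign conditions, and the nesting
of $k$ nearly independent structures of logarithmic height whose successive
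levels halve in measure. Our partition is a stripped-down form of the
spatial part of his Cantor multi-tower embedding.

The simplification has three sources. In \cite{Lie17} a frequency is shared
by many intervals according to a recursive scheme. Here no frequency is
used twice, and the lists are kept short by Markov's inequality. Next,
\cite{Lie17} uses Fefferman's tile decomposition \cite{Fef} and has five
error terms to control, partly by earlier time-frequency estimates. Here
the operator is evaluated exactly in a limit, so no such terms arise.
Lastly, the resulting lower bound is pointwise, so a variance computation
replaces the duality argument over all major subsets.

Sections \ref{sec:part}--\ref{sec:MT1} prove Proposition \ref{key} and Main
Theorem \ref{MT1}, and use nothing from the papers above. Section
\ref{sec:MT2} proves Main Theorem \ref{MT2}. As in \cite{Lie17}, the
positive assertions of that theorem rest on the earlier bound
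\eqref{upper}. The Appendix lists the standard facts on r.i.\ spaces used
there.

\section{Construction of the partition}\label{sec:part}

Fix $k$. Let $Q=[0,\frac14)$, and write $\Prob$ and $\E$ for normalized
Lebesgue measure on $Q$ and its expectation. Put
\[
 M_j=2^{2^j},\qquad h_j=\lceil\log(j+1)\rceil,
\]
so that $s_j=2^{-M_j^8}$ and $2^{h_j}\le2j$.

\subsection{The subdivision}
\emph{Step $j$}, applied to a half-open interval, consists of $h_j$ rounds.
In round $1$, cut the interval into $M_j$ equal cells, numbered from left
to right. In each later round, cut every even-numbered cell of the
preceding round in the same way. Odd-numbered cells are not cut again
during this step. The outcome is a partition into the odd cells of rounds
$1,\dots,h_j$ and the even cells of round $h_j$. The odd cells of round $l$
fill a proportion $2^{-l}$ of the interval, and so do the even ones.

Start from $\J_k=\{Q\}$. For $j=k,k-1,\dots,1$, obtain $\J_{j-1}$ by
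applying step $j$ to every interval of $\J_j$. Our partition is $\J=\J_0$.
For $J\in\J$, let $J^-$ and $J^+$ be its open left and right halves.

Let $Y_j$ be the union of the even cells of round $h_j$ in step $j$. Let
$\ell_j(x)$ be the round in which the interval of $\J_{j-1}$ containing $x$
was produced, and set
\[
 W_j=2^{\ell_j}\chi_{Q\setminus Y_j}.
\]
The pair $(\ell_j,W_j)$ is constant on the intervals of $\J_{j-1}$ and has
the same distribution on every interval of $\J_j$. Hence these $k$ pairs
are independent. Since $\Prob(W_j=2^l)=2^{-l}$ and
$\Prob(\ell_j\ge l)=2^{1-l}$ for $1\le l\le h_j$, we have
\begin{equation}\label{moments}
 \Prob(Y_j)=2^{-h_j},\qquad \E W_j=h_j,\qquad
 \E W_j^2\le4j,\qquad \E\ell_j\le2 .
\end{equation}

The interval of $\J$ containing $x$ is shorter than the interval of
$\J_{j-1}$ containing $x$ by the factor $2^{D_j(x)}$, where
$D_j=\sum_{i<j}2^i\ell_i$. Define
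\[
 A_j=\{D_j\le2^{j+2}\},
\]
a union of intervals of $\J$. It has three properties:
\begin{itemize}
\item $\Prob(A_j)\ge\frac12$, by Markov's inequality and $\E D_j\le2^{j+1}$;
\item $A_j$ is independent of $W_j$;
\item each interval of $\J_{j-1}$ contains at most $2^{2^{j+2}}=M_j^4$
intervals $J\in\J$ with $J\subset A_j$.
\end{itemize}

\subsection{The lists}
Let $K\in\J$ with $K\subset Y_j$. In each of the $h_j$ rounds of step $j$,
exactly one interval containing $K$ was cut. These cuts produced $h_jM_j/2$
odd cells, all belonging to $\J_{j-1}$. Let $\LL_j(K)$ be the set of those
$J\in\J$ that lie in $A_j$ and in one of these odd cells. Then
$K\notin\LL_j(K)$, and
\begin{equation}\label{count}
 \#\LL_j(K)\le h_jM_j^5\le M_j^6 .
\end{equation}

\begin{lem}\label{harmonic}
For $1\le j\le k$, $J\in\J$ and $x\in J$,
\[
 \sum_{\substack{K\subset Y_j\\ J\in\LL_j(K)}}
 \int_{K^+}|\cot\pi(x-y)|\,dy
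 \ \ge\ 2^{\,j-h_j-5}\,W_j(x)\chi_{A_j}(x).
\]
\end{lem}

\begin{proof}
We may assume $x\in A_j\setminus Y_j$. Then $x$ lies in an odd cell of an
interval $I$ that was cut in round $l=\ell_j(x)$ of step $j$. By
definition, $J\in\LL_j(K)$ for every $K\in\J$ with $K\subset I\cap Y_j$.
The halves $K^+$ of these intervals fill a proportion $2^{l-h_j-1}$ of each
of the $M_j/2$ even cells of $I$.

Order these even cells by their distance from the cell containing $x$. On
the $p$-th one, $|x-y|\le2p|I|/M_j$. Since $|\cot\pi t|\ge1/(4|t|)$ for
$0<|t|\le\frac14$, the sum is at least
\[
 2^{l-h_j-1}\sum_{p=1}^{M_j/2}\frac1{8p}
 \ \ge\ 2^{l-h_j-1}\,\frac{\log M_j}{16}
 \ =\ 2^{\,j-h_j-5}\,2^l. \qedhere
\]
\end{proof}

\section{Construction of the sets $F_j$}\label{sec:sets}

\subsection{The frequencies}
We need one frequency for each $J\in\J$, and one more, labelled $*$, which
will adjust the measures of the sets and keep them disjoint. Let
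$d=\#\J+1$, and label the coordinates of $\T^d$ by $\J\cup\{*\}$ in any
fixed order. For each $\nu\ge1$, choose a vector $\n^\nu\in\Z^d$ of terms
of $\{n_m\}$ whose first entry is at least $\nu$, and whose other entries
are each at least $\nu$ times the preceding one.

The next lemma is the classical equidistribution argument of Fej\'er and
Weyl.

\begin{lem}\label{weyl}
If $g\in L^1(\T)$ and $\Phi$ is Riemann integrable on $\T^d$, then
\[
 \lim_{\nu\to\infty}\int_\T g(y)\,\Phi(y\n^\nu)\,dy
 =\int_\T g\int_{\T^d}\Phi .
\]
\end{lem}

\begin{proof}
If $a\in\Z^d\setminus\{0\}$, then $|a\cdot\n^\nu|\to\infty$, because the
last nonzero term dominates. The Riemann--Lebesgue lemma thus gives the
claim for trigonometric polynomials $\Phi$, and uniform approximation gives
it for continuous $\Phi$. For $g\ge0$ and real Riemann integrable $\Phi$,
squeeze $\Phi$ between continuous functions with nearly equal integrals.
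The general case follows by linearity.
\end{proof}

\subsection{The sets}
Put $\delta_j=2^{h_j+3}s_j$. For $K\in\J$ with $K\subset Y_j$, choose an
arc
\[
 \Gamma_{j,K}\subset[2^{-j},2^{1-j}),\qquad
 |\Gamma_{j,K}|=2^{\#\LL_j(K)}\delta_j .
\]
This is possible by \eqref{count}, since $M_j^6+h_j+3-M_j^8\le-j$. For
$J\in\LL_j(K)$, let $\epsilon_{JK}$ be the constant sign of $x-y$, and
hence of $\cot\pi(x-y)$, for $x\in J$ and $y\in K$. Consider the box
\[
 \Omega_{j,K}=\big\{\theta\in\T^d:\ \theta_*\in\Gamma_{j,K},\ \
 \epsilon_{JK}\cos2\pi\theta_J>0\ \text{ for all }J\in\LL_j(K)\big\}.
\]
It has measure $\delta_j$. The mean of $e(-t)$ over the half circle
$\{\pm\cos2\pi t>0\}$ is $\pm2/\pi$, and its mean over $\T$ is $0$.
Therefore
\begin{equation}\label{box}
 \int_{\Omega_{j,K}}e(-\theta_J)\,d\theta=
 \begin{cases}
  \frac2\pi\,\epsilon_{JK}\,\delta_j,&J\in\LL_j(K),\\
  0,&J\in\J\setminus\LL_j(K).
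 \end{cases}
\end{equation}
Now define
\[
 F_j^\nu=\bigcup_{K\in\J,\ K\subset Y_j}
 \{y\in K^+:\ y\n^\nu\in\Omega_{j,K}\}.
\]
The sets $F_1^\nu,\dots,F_k^\nu$ are disjoint, because
$n_*^\nu y\in[2^{-j},2^{1-j})$ modulo $1$ on $F_j^\nu$.

\begin{lem}\label{limit}
As $\nu\to\infty$ we have $|F_j^\nu|\to s_j$. Moreover, for $J\in\J$ and
$x\in J^-$, the integral
\[
 \int_{F_j^\nu}e(-n_J^\nu y)\cot\pi(x-y)\,dy
\]
converges to a real number which is at least
$\frac1{2\pi}\,2^js_j\,W_j(x)\chi_{A_j}(x)$.
\end{lem}

\begin{proof}
By Lemma \ref{weyl} and \eqref{moments},
$|F_j^\nu|\to\delta_j|Y_j|/2=\delta_j2^{-h_j-3}=s_j$.

The point $x\in J^-$ is at positive distance from every $K^+$. So we may
apply Lemma \ref{weyl}, for each $K\subset Y_j$, with
\[
 g(y)=\chi_{K^+}(y)\cot\pi(x-y),\qquad
 \Phi(\theta)=e(-\theta_J)\chi_{\Omega_{j,K}}(\theta).
\]
By \eqref{box}, the integral converges to
\[
 \frac{2\delta_j}\pi\sum_{\substack{K\subset Y_j\\ J\in\LL_j(K)}}
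 \int_{K^+}|\cot\pi(x-y)|\,dy ,
\]
and Lemma \ref{harmonic} gives the stated bound.
\end{proof}

\section{Proof of Main Theorem \ref{MT1}}\label{sec:MT1}

\subsection{Proof of Proposition \ref{key}}
Let $f^\nu=\sum_jc_j\chi_{F_j^\nu}$. This function vanishes on each $J^-$.
For $x\in J^-$, we bound $\C f^\nu(x)$ from below by its term of frequency
$n_J^\nu$ and discard the unimodular factor $e(n_J^\nu x)$. Lemma
\ref{limit} yields
\begin{equation}\label{pointwise}
 \liminf_{\nu\to\infty}\C f^\nu(x)\ge\frac{Z(x)}{2\pi},
 \qquad\text{where } Z=\sum_{j=1}^kb_jW_j\chi_{A_j}.
\end{equation}

Put $B=\sum_jb_jh_j$. Since $A_j$ is independent of $W_j$ and
$\Prob(A_j)\ge\frac12$, we have $\E Z\ge B/2$. The $W_j$ are independent
and $jb_j\le\sum_ib_i\le B$, so \eqref{moments} gives
\[
 \E Z^2\le\E\Big(\sum_jb_jW_j\Big)^2\le B^2+4\sum_jjb_j^2\le5B^2 .
\]
By the Paley--Zygmund inequality,
\[
 \Prob(Z\ge B/4)\ge\Prob\big(Z\ge\tfrac12\E Z\big)
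 \ge\frac{(\E Z)^2}{4\,\E Z^2}\ge\frac1{80}.
\]
As $Z$ is constant on each $J\in\J$, the set
$G=\{Z\ge B/4\}\cap\bigcup_JJ^-$ has Lebesgue measure at least $1/640$. On
$G$, the right side of \eqref{pointwise} is at least $B/(8\pi)>B/26$. By
Fatou's lemma, $|\{\C f^\nu>B/26\}|\ge1/700$ for all large $\nu$. For large
$\nu$ we also have $s_j/2\le|F_j^\nu|\le2s_j$ for every $j\le k$. Since
$h_j\ge\log(j+1)$, any such $\nu$ proves the proposition. \qed

\subsection{The norms}
Let $f_k$ be the function \eqref{f} with $b_1=\dots=b_k=1/k$. Proposition
\ref{key} gives
\begin{equation}\label{blowup}
 \|\C f_k\|_{1,\infty}\gtrsim\frac1k\sum_{j=1}^k\log(j+1)\approx\log(k+1).
\end{equation}
Let $\vp$ be nondecreasing and concave with $\vp(0)=0$, and put $c_0=0$.
The set $\{f_k>\lambda\}$ is the union of the $F_j$ with $c_j>\lambda$, and
$\vp$ is subadditive. Hence
\[
 \sum_j(c_j-c_{j-1})\,\vp(|F_j|)\le\|f_k\|_\vp\le\sum_jc_j\,\vp(|F_j|).
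\]
Since $c_j\ge2c_{j-1}$ and $\vp(|F_j|)\approx\vp(s_j)$, it follows that
\begin{equation}\label{norm}
 \|f_k\|_\vp\approx\frac1k\sum_{j=1}^k\frac{\vp(s_j)}{2^js_j}.
\end{equation}
By \eqref{sizes}, $\|f_k\|_\mu\approx1$ and
$\|f_k\|_{\vp_0}\approx\log(k+1)$. Together with \eqref{blowup}, this
proves Main Theorem \ref{MT1}. \qed

\section{Proof of Main Theorem \ref{MT2}}\label{sec:MT2}

In this section the sequence $\{n_m\}$ is lacunary. The positive assertions
use \eqref{upper} and the inequality of Stein--Weiss and Kalton
\cite{SW,Kal},
\begin{equation}\label{kalton}
 \Big\|\sum_{n\ge1}u_n\Big\|_{1,\infty}
 \lesssim\sum_{n\ge1}(1+\log n)\|u_n\|_{1,\infty}.
\end{equation}

\subsection{Proof of 1\,i)}
This part is due to Di Plinio \cite{DP}. We prove slightly more, for use in
1\,iii), by the method of Carro, Masty{\l}o and Rodr\'iguez-Piazza
\cite{CMR}, which \cite{Lie17} also follows. Let $t_{2n-1}=s_n$ and
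$t_{2n}=s_{2^n}$ for $n\ge1$. Set $\Psi(0)=0$ and
\[
 \Psi(s)=\inf_{n\ge1}\ \max(s,t_n)\,(1+\log n)\log\log\frac4{t_n},
 \qquad 0<s\le1.
\]
This function is quasi-concave. We claim that
\begin{equation}\label{Psi}
 \|\C f\|_{1,\infty}\lesssim\|f\|_\Psi .
\end{equation}

Let $E_r=\{2^r<|f|\le2^{r+1}\}$, where $r$ runs over the integers with
$|E_r|>0$. Choose an index $n(r)$ that attains the infimum defining
$\Psi(|E_r|)$ up to a factor $2$, and put
\[
 g_n=\sum_{n(r)=n}f\chi_{E_r},\qquad
 a_n=\sum_{n(r)=n}2^{r+1}\max(|E_r|,t_n).
\]
Then $\|g_n\|_1\le a_n$ and $\|g_n\|_\infty\le a_n/t_n$. As $\mu$ is
comparable to a nondecreasing function, \eqref{upper} gives
$\|\C g_n\|_{1,\infty}\lesssim(a_n/t_n)\,\mu(t_n)$. By \eqref{kalton},
\[
 \|\C f\|_{1,\infty}\lesssim\sum_n(1+\log n)\,a_n\log\log\frac4{t_n}
 \lesssim\sum_r2^r\Psi(|E_r|)\lesssim\|f\|_\Psi ,
\]
which is \eqref{Psi}.

Taking $n=2j-1$ when $s_j\le s\le s_{j-1}$, we see from \eqref{sizes} that
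$\Psi\lesssim\vp_0$. If $\liminf\vp/\vp_0>0$, then
$\vp\gtrsim\vp_0\gtrsim\Psi$ on $(0,1]$, and \eqref{Psi} applies.

\subsection{Proof of 1\,ii)}
Put $\rho_j=\vp(s_j)/\vp_0(s_j)$. By \eqref{norm} and \eqref{sizes},
\[
 \|f_k\|_\vp\lesssim\frac{\log(k+1)}k\sum_{j\le k}\rho_j .
\]
Comparing with \eqref{blowup}, we find that if $\Lambda_\vp$ is a
$\C_L$-space, then
\begin{equation}\label{cesaro}
 \inf_k\frac1k\sum_{j\le k}\rho_j>0 .
\end{equation}
This fails when $\rho_j\to0$.

\subsection{Proof of 1\,iii)}
First let $\vp$ be the least concave majorant of $\Psi$. By \eqref{Psi},
$\Lambda_\vp$ is a $\C_L$-space, so $\limsup\vp/\vp_0>0$ by 1\,ii). For
$j=2^n$, using $t_{2n}=s_j$ in the definition of $\Psi$ gives
$\rho_j\lesssim(1+\log n)/n$. Hence $\liminf\vp/\vp_0=0$.

For the other possibility, let $\mathcal S$ be the set of positive squares,
and take the concave function
\[
 \vp(s)=\sum_{i\in\mathcal S}2^i\log(i+1)\min(s,s_i).
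\]
Then $\rho_j\gtrsim1$ for $j\in\mathcal S$. Since $s_i/s_j\le s_i^{1/2}$
for $i>j$, we also have, for every $j$,
\[
 \rho_j\lesssim2^{-j}+\sum_{i\in\mathcal S,\ i\le j}2^{i-j}.
\]
Thus $\sum_{j\le k}\rho_j\lesssim\sqrt k$. So
$\liminf\vp/\vp_0=0<\limsup\vp/\vp_0$, and \eqref{cesaro} fails.

\subsection{Proof of 2\,i)}
Let $X$ have fundamental function $\vp$. By \eqref{lorentz} and
\eqref{sizes},
\[
 \|f\|_{\vp_0}\lesssim\|f\|_1+
 \sum_{j\ge1}2^j\log(j+1)\int_0^{s_{j+1}}f^* .
\]
For every $s\in[s_{j+1},s_j]$, \eqref{sizes} and \eqref{marc} bound the
$j$-th term by a constant times $\|f\|_X\,\vp_0(s)/\vp(s)$. We average this
bound over $s$ with respect to $\sigma$, noting that
$\sigma([s_{j+1},s_j])\approx1$, and sum in $j$. Under (A) we obtain
$\|f\|_{\vp_0}\lesssim\|f\|_X$, and 1\,i) gives (B).

\subsection{Proof of 2\,ii) and 2\,iii)}
Assume (B). Then the Marcinkiewicz space $\mathfrak M$ of \eqref{marc} is a
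$\C_L$-space. Put
\[
 q_j=\min_{1\le i\le j}\frac{\vp_0(s_i)}{\vp(s_i)},\qquad
 b_j=\frac{q_j}{\log(j+1)},
\]
and let $f$ be given by Proposition \ref{key} for $b_1,\dots,b_k$. By
\eqref{sizes}, $c_j\lesssim1/\vp(s_j)$.

Let $s_{i+1}<t\le s_i$, with $i\ge0$. The sets $F_j$ are disjoint, so the
part of $f$ with $j\le i$ is bounded by a constant times $1/\vp(t)$. The
part with $j>i$ has integral at most
\[
 2\sum_{j>i}2^{-j}b_j\le4c_{i+1}s_{i+1}
 \lesssim\frac{s_{i+1}}{\vp(s_{i+1})}\le\frac t{\vp(t)} .
\]
Hence $\int_0^tf^*\lesssim t/\vp(t)$, that is,
$\|f\|_{\mathfrak M}\lesssim1$ uniformly in $k$. Proposition \ref{key} now
gives $\sum_{j\le k}q_j\lesssim\|\C f\|_{1,\infty}\lesssim1$, so
$\sum_jq_j<\infty$. In particular $q_j\to0$, which proves 2\,ii).

If $\vp_0/\vp$ is also increasing near $0$, then $q_j=\vp_0(s_j)/\vp(s_j)$
for large $j$. For such $j$ we have $\vp_0/\vp\le q_j$ on $[s_{j+1},s_j]$,
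an interval of $\sigma$-measure $\approx1$. So (A) holds, and together with
2\,i) this proves 2\,iii). \qed

\section{Final remarks}

\noindent 1) Main Theorem \ref{MT1} also holds for the maximal partial sum
$\sup_m|S_{n_m}f|$. Indeed, the Dirichlet kernel is
$\sin(2\pi nt)\cot\pi t+\cos2\pi nt$, and for $b_j=1/k$ and large $\nu$ we
have $\|f^\nu\|_1\le2/k$. So by Lemma \ref{limit}, for $x\in G\cap J$,
\[
 S_{n_J^\nu}f^\nu(x)=H(x)\sin(2\pi n_J^\nu x)+o(1)+O(1/k)
 \qquad(\nu\to\infty),
\]
with $H(x)\ge B/(8\pi)$. By Lemma \ref{weyl}, the sine is at least
$\frac12$ in modulus on a proportion of $G$ that tends to $\frac23$.

\smallskip
\noindent 2) Proposition \ref{key} is a version, for monotone coefficients,
of the lower bound in \cite[Theorem 3]{Lie17}. We do not treat that
auxiliary theorem for arbitrary coefficients, since neither main theorem
needs it. Nor do we treat the Walsh and discretized models discussed in
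\cite{Lie17}.

\section{Appendix}

The following facts can be found in \cite[Chapter 2]{BS}. We write $f^*$
for the decreasing rearrangement of $|f|$. A function $\vp$ on $[0,1]$ is
\emph{quasi-concave} if it vanishes exactly at $0$ and both $\vp(t)$ and
$t/\vp(t)$ are nondecreasing. Its least concave majorant then lies between
$\vp$ and $2\vp$. If $\vp$ is concave and nondecreasing with $\vp(0^+)=0$,
then
\begin{equation}\label{lorentz}
 \|f\|_\vp=\int_0^1f^*(t)\,\vp'(t)\,dt
 \le\int_0^1f^*(t)\,\frac{\vp(t)}t\,dt .
\end{equation}
The \emph{fundamental function} of an r.i.\ Banach space $X$ is
$\vp(t)=\|\chi_{[0,t]}\|_X$. For such a space,
\begin{equation}\label{marc}
 \|f\|_{\mathfrak M}:=\sup_{0<t\le1}\frac{\vp(t)}t\int_0^tf^*\le\|f\|_X .
\end{equation}
For every quasi-concave $\vp$, the left side of \eqref{marc} defines an
r.i.\ Banach space $\mathfrak M$ with fundamental function $\vp$, called
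the Marcinkiewicz space.

\begin{thebibliography}{99}

\bibitem{An} N.~Yu.~Antonov, \emph{Convergence of Fourier series}, East J.
Approx. \textbf{2} (1996), 187--196.

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators},
Academic Press, 1988.

\bibitem{Car} L.~Carleson, \emph{On convergence and growth of partial sums
of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem{CMR} M.~J.~Carro, M.~Masty{\l}o and L.~Rodr\'iguez-Piazza,
\emph{Almost everywhere convergent Fourier series}, J. Fourier Anal. Appl.
\textbf{18} (2012), 266--286.

\bibitem{DP} F.~Di Plinio, \emph{Lacunary Fourier and Walsh--Fourier series
near $L^1$}, Collect. Math. \textbf{65} (2014), 219--232.

\bibitem{DL} Y.~Do and M.~T.~Lacey, \emph{On the convergence of lacunary
Walsh--Fourier series}, Bull. Lond. Math. Soc. \textbf{44} (2012),
241--254.

\bibitem{Fef} C.~Fefferman, \emph{Pointwise convergence of Fourier series},
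Ann. of Math. \textbf{98} (1973), 551--571.

\bibitem{Gab} M.~R.~Gabdullin, \emph{Further results on everywhere
divergent Fourier series}, arXiv:2612.06220.

\bibitem{Hunt} R.~A.~Hunt, \emph{On the convergence of Fourier series}, in
Orthogonal Expansions and their Continuous Analogues, Southern Illinois
Univ. Press, 1968, 235--255.

\bibitem{Kal} N.~J.~Kalton, \emph{Convexity, type and the three space
problem}, Studia Math. \textbf{69} (1981), 247--287.

\bibitem{Kol} A.~N.~Kolmogorov, \emph{Une s\'erie de Fourier--Lebesgue
divergente presque partout}, Fund. Math. \textbf{4} (1923), 324--328.

\bibitem{Ko05} S.~V.~Konyagin, \emph{Divergence everywhere of subsequences
of partial sums of trigonometric Fourier series}, Proc. Steklov Inst. Math.
(2005), suppl.~2, S167--S175.

\bibitem{Ko06} S.~V.~Konyagin, \emph{Almost everywhere convergence and
divergence of Fourier series}, International Congress of Mathematicians,
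Vol.~II, Eur. Math. Soc., 2006, 1393--1403.

\bibitem{Kor} T.~W.~K\"orner, \emph{Everywhere divergent Fourier series},
Colloq. Math. \textbf{45} (1981), 103--118.

\bibitem{Lie12} V.~Lie, \emph{On the pointwise convergence of the sequence
of partial Fourier sums along lacunary subsequences}, J. Funct. Anal.
\textbf{263} (2012), 3391--3411; arXiv:1204.6542.

\bibitem{Lie17} V.~Lie, \emph{Pointwise convergence of Fourier series (I).
On a conjecture of Konyagin}, J. Eur. Math. Soc. \textbf{19} (2017),
1655--1728; arXiv:1408.4783.

\bibitem{OAI} OpenAI, \emph{Almost-everywhere Fourier convergence in
$L\log L$}, preprint, 2026.

\bibitem{St} E.~M.~Stein, \emph{On limits of sequences of operators}, Ann.
of Math. \textbf{74} (1961), 140--170.

\bibitem{SW} E.~M.~Stein and N.~J.~Weiss, \emph{On the convergence of
Poisson integrals}, Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\end{thebibliography}

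\end{document}
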